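\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qs}[thm]{Questions}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\mean}{\mathbf m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\inv}{^{-1}}
\newcommand{\ideal}{\vartriangleleft}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

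\begin{document}

\title[Full projections and Hecke $C^*$-algebras]
{Full projections, amenability, and Hecke $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hecke algebra $\HH$ of a Hecke pair is a corner $pC_c(G)p$, where $G$ is the Schlichting completion. Kaliszewski, Landstad and Quigg proved that for a directed pair $p$ is full in $A=C^*(G)$ and $C^*(\HH)=pAp$, and asked whether fullness alone forces $C^*(\HH)$ to exist. In general it does not, and every nontrivial finite group is the Hecke subgroup of a counterexample. However, if $G$ is amenable and has open locally elliptic radical, then $C^*(\HH)=pAp$ as soon as $p$ is full in the algebraic sense. If such a group is virtually solvable, the two notions of fullness agree. In particular, fullness implies $C^*(\HH)=pAp$ for every Hecke subgroup of a solvable group of rational matrices.
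\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Bost and Connes \cite{bc}, much attention has been paid to the $C^*$-completions of Hecke algebras, especially those coming from solvable groups. By passing to the Schlichting completion \cite{tza,klq}, one may assume that a Hecke pair consists of a totally disconnected locally compact group $G$ and a compact open subgroup $H$. Its Hecke algebra is then $\HH=pC_c(G)p$, where $p$ is the characteristic function of $H$, and one completion of $\HH$ is the corner $pAp$ of $A=C^*(G)$.

Kaliszewski, Landstad and Quigg \cite{klq} single out two properties that a pair may have: (1) $pAp$ is the enveloping $C^*$-algebra $C^*(\HH)$, and (2) $p$ is full in $A$. Together these say that $G$ and $\HH$ have the same representation theory. By \cite[Theorems~6.4 and~6.5]{klq}, both hold if the pair is \emph{directed}, meaning that the intersection of any two conjugates of $H$ contains a third. The authors ask in \cite[Questions~5.16(iv)]{klq} whether (2) implies at least the existence of $C^*(\HH)$.

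We answer this question in the negative, and we show that for large classes of amenable groups (2) does imply (1), so that directedness can be dropped. Call $p$ \emph{algebraically full} if every nonzero smooth representation of $G$, unitary or not, has a nonzero $H$-fixed vector. Directed pairs have this property. Suppose that $H$ lies in a normal subgroup $N$ of $G$, and that $N$ has an open normal locally elliptic subgroup $E$; for finite $H$ one can take $E$ trivial. Our main results are these. If $N$ is amenable, algebraic fullness implies $C^*(\HH)=pAp$ (Theorem~\ref{main}). If $N/E$ is virtually solvable, fullness implies algebraic fullness, and hence $C^*(\HH)=pAp$ (Theorem~\ref{solvable}). Without amenability, even algebraic fullness does not imply that $C^*(\HH)$ exists (Theorem~\ref{counter}). We have not been able to remove the assumption on $E$, nor to identify the two kinds of fullness for all amenable groups, except when $|H|=2$.

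The proofs of (1) in \cite{klq} follow Hall \cite{hal} in writing $f^*f$, for $f\in C_c(G)p$, as a sum of hermitian squares in $\HH$. Palma \cite{pal1,pal2} obtained (1) for further classes, including all pairs in nilpotent groups. In his classes every $*$-representation of $\HH$ on an inner product space is bounded. Most recently Caprace, Lou\'e and Thom \cite{clt} proved (1) for chamber stabilizers in Weyl-transitive groups acting on buildings. Our result has a different source. It applies to a virtually abelian pair for which Hall's positivity fails and $\HH$ has unbounded $*$-representations (Example~\ref{weyl}). In particular, Hall's positivity is not necessary for (1).

\medskip

Section~\ref{sec:prelim} fixes notation and sets up the Clifford theory that we need. The analytic core of the paper is Section~\ref{sec:krein}, where a unitary representation is extracted from the negative part of a Krein space on which an amenable group acts. No uniform boundedness is assumed there. Section~\ref{sec:completion} applies this to Hecke algebras. The two kinds of fullness are compared in Section~\ref{sec:full}, the counterexamples are constructed in Section~\ref{sec:nonamenable}, and Section~\ref{sec:ex} contains examples.

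\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $G$ is a totally disconnected locally compact group, $H$ is a compact open subgroup of Haar measure $1$, and $p$, $\HH$, $A$ are as above. Dividing $G$ by the intersection of the conjugates of $H$ changes neither $\HH$ nor $pAp$. A \emph{representation of $\HH$} is a unital $*$-representation by bounded operators on a Hilbert space. We use the following criterion \cite[Corollary~5.11]{klq}: $C^*(\HH)$ exists and equals $pAp$ if and only if every representation $\pi$ of $\HH$ satisfies
\begin{equation}\label{criterion}
\pi(f^*f)\ge0\qquad\text{for all }f\in C_c(G)p.
\end{equation}

For a totally disconnected locally compact group $L$, let $D(L)$ be the convolution $*$-algebra of locally constant functions with compact support. Thus $C_c(G)p=D(G)p$, and $D(L)$ is a direct sum of matrix algebras when $L$ is compact. A \emph{smooth representation} is a linear action on a complex vector space in which all stabilizers are open. We write $\ind$ for algebraic induction from an open subgroup. Sesquilinear forms are linear in the first variable.

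\begin{defn}
For an open subgroup $L$ of $G$, let $I_L$ be the ideal of $D(L)$ generated by the projections $xpx\inv$ with $x\in G$ and $xHx\inv\subseteq L$. We say that $p$ is \emph{algebraically full} if $I_G=D(G)$.
\end{defn}

Considering the module $D(G)/I_G$ shows that this agrees with the definition in the Introduction.

\begin{lem}\label{normal}
Let $H\subseteq N\ideal G$. If $p$ is algebraically full then $I_N=D(N)$. If $p$ is full then $I_N$ is dense in $C^*(N)$.
\end{lem}

\begin{proof}
The ideal $I_G$ is spanned by the functions $xpy=(xpx\inv)xy$, and such a function is supported in $Nxy$. So restriction of functions to $N$ maps $I_G$ into $I_N$. This restriction extends to a conditional expectation of $A$ onto $C^*(N)$.
\end{proof}

A locally compact group is \emph{locally elliptic} if every compact subset lies in a compact subgroup. Such groups are amenable. By results of Platonov (see \cite[Section~4.D]{ch}), the class is closed under extensions, and every locally compact group has a largest closed normal locally elliptic subgroup, its \emph{locally elliptic radical}. The quotient by the radical has trivial radical. Being characteristic, the radical contains every compact subnormal subgroup.

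\subsection*{Clifford theory}
Let $L$ be totally disconnected and locally compact, and let $E\ideal L$ be open, $\sigma$-compact and locally elliptic. Write $E$ as the union of compact open subgroups $E_1\subseteq E_2\subseteq\cdots$. A \emph{chain} is a sequence $e_1\ge e_2\ge\cdots$ in which $e_n$ is a minimal projection of $D(E_n)$. Suppose that a smooth representation $V$ of $L$ contains a vector $v_0\ne0$ fixed by every member of a chain, and put
\[
S=D(E)v_0,\qquad M=\Hom_E(S,V).
\]

The module $S$ is the increasing union of the irreducible $E_n$-modules $D(E_n)v_0\cong D(E_n)e_n$. Consequently $S$ is simple and $\bigcap_ne_nS=\C v_0$, so $\End_ES=\C$. For the same reason $S$ has an $E$-invariant inner product with $\la v_0,v_0\ra=1$, every $E$-invariant sesquilinear form on $S$ is a multiple of it, and evaluation at $v_0$ is a bijection
\begin{equation}\label{eval}
M\longrightarrow\bigcap_ne_nV.
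\end{equation}

Let $L_S$ be the stabilizer in $L$ of the isomorphism class of $S$. For $g\in L_S$ there is an isometric bijection $u$ of $S$, unique up to $\T$, such that $unu\inv$ and $gng\inv$ agree on $S$ for all $n\in E$. Let $\Gamma$ be the group of all such pairs $(g,u)$, modulo the pairs $(n,n|_S)$ with $n\in E$. We regard $\Gamma$ as a discrete group. It is a central extension
\[
1\longrightarrow\T\longrightarrow\Gamma\longrightarrow L_S/E\longrightarrow1,
\]
where $z\in\T$ is sent to $(1,z\inv)$. Call a representation of $\Gamma$ \emph{genuine} if each $z\in\T$ acts as the scalar $z$. The formula $(g,u)m=gmu\inv$ makes $M$ genuine. For any genuine $M'$, the group $L_S$ acts smoothly on $S\otimes M'$ by $g(s\otimes m)=us\otimes(g,u)m$. Evaluation identifies $S\otimes M$ with the sum of the copies of $S$ in $V$. Since different isotypic components are independent, we get an embedding
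\begin{equation}\label{embed}
\ind_{L_S}^L(S\otimes M)\hookrightarrow V.
\end{equation}

Finally, a central extension of a finite group by $\T$ has the form $\T\Phi$ with $\Phi$ a finite subgroup, because its cocycle can be chosen with values in the roots of unity. The same holds with $\C^\times$ in place of $\T$. This applies in particular to the inverse image in $\Gamma$ of $EF/E$, for any compact subgroup $F$ of $L_S$.

\section{Amenable groups and Krein spaces}\label{sec:krein}

\begin{thm}\label{krein}
Let an amenable discrete group $\Gamma$ act by bounded operators on a Hilbert space $M$, preserving a bounded hermitian form $[\cdot,\cdot]$. Suppose that there is $T\in\C\Gamma$ with
\begin{equation}\label{stable}
[Tw,w]\ge\|w\|^2\qquad\text{for all }w\in M,
\end{equation}
and that $[v,v]\le0$ for some $v\ne0$. Then $\Gamma$ has a nonzero unitary representation $\rho$ such that:
\begin{enumerate}
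\item $\rho(e)=0$ whenever $e$ is a projection in the group algebra of a finite subgroup and the form is nonnegative on $eM$;
\item an element of $\Gamma$ which acts on $M$ as a scalar acts in $\rho$ as the same scalar.
\end{enumerate}
\end{thm}

We shall choose an inner product which nearly minimizes the mean logarithmic length of the orbit of $v$. The idea of minimizing lengths goes back to Kempf and Ness \cite{kn}. The averaging of convex functions is modeled on the theorem of Adams and Ballmann \cite{ab} on amenable groups acting on locally compact Hadamard spaces. Our space of inner products need be neither locally compact nor Hadamard, and we do not look for an actual minimum.

Write $[w,w']=\la J_0w,w'\ra$. By \eqref{stable}, $\|w\|\le\|T\|\,\|J_0w\|$, so the self-adjoint operator $J_0$ is invertible. Let $X$ be the set of inner products $P=\la\cdot,\cdot\ra_P$ on $M$, equivalent to the given one, for which
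\[
[w,w']=\la J_Pw,w'\ra_P\quad\text{with}\quad J_P^2=1.
\]
It contains $\la|J_0|\,\cdot,\cdot\ra$. For $P\in X$ we have $|[w,w']|\le\|w\|_P\|w'\|_P$. The group $\Gamma$ acts on $X$ by $\|w\|_{Ph}=\|hw\|_P$.

If $R$ is positive and invertible on $(M,P)$, then the norm $\|Rw\|_P$ defines an element $Q$ of $X$ if and only if $(R^{-2}J_P)^2=1$, that is, $J_PRJ_P=R\inv$. In that case $R$ preserves the form. Every $Q\in X$ arises in this way, and the norm $\|R^{1/2}w\|_P$ then defines a midpoint $P\#Q\in X$.

Fix a left invariant mean $\mean$ on $\Gamma$, put $v_g=gv$, and define bounded functions on $\Gamma$ by
\[
u_P(g)=\log\frac{\|v_g\|_P}{\|v_g\|},\qquad c_h(g)=\log\frac{\|v_{hg}\|}{\|v_g\|}.
\]
Then $u_{Ph}=\alpha_hu_P$, where
\[
(\alpha_hu)(g)=u(hg)+c_h(g).
\]
With $P,Q,R$ as above, apply $2-2t\le-2\log t$ to the cosine $t$ of the angle between $v_g$ and $Rv_g$. This gives
\begin{equation}\label{convex}
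\left\|\frac{Rv_g}{\|Rv_g\|_P}-\frac{v_g}{\|v_g\|_P}\right\|_P^2
\le2\bigl(u_P+u_Q-2u_{P\#Q}\bigr)(g).
\end{equation}
The function to be minimized is $\beta(P)=\mean(u_P)$.

\begin{lem}\label{below}
$\beta$ is bounded below on $X$.
\end{lem}

\begin{proof}
Let $L^2(\mean)$ be the real Hilbert space obtained from $\ell^\infty(\Gamma,\R)$ and the seminorm $\|u\|_2=\mean(u^2)^{1/2}$. Let $C$ be the closure in $L^2(\mean)$ of the set of bounded functions $u$ such that $u\ge u_P$ for some $P\in X$. By \eqref{convex}, $u_{P\#Q}\le(u_P+u_Q)/2$, so $C$ is convex. Each $\alpha_h$ is an affine isometry of $L^2(\mean)$ with inverse $\alpha_{h\inv}$, and it maps $C$ onto $C$.

Write $T=\sum_{h\in Y}t_hh$ with $Y$ finite, and put $t=\sum|t_h|$. By \eqref{stable},
\[
\|v_g\|^2\le\sum_{h\in Y}|t_h|\,\|hv_g\|_P\|v_g\|_P.
\]
Hence $1\le\sum_h|t_h|\exp(\alpha_hu+u)$ whenever $u\ge u_P$, and so
\[
0\le\log t+2u+\sum_{h\in Y}|\alpha_hu-u|
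\]
pointwise. Taking means and passing to the closure, we get
\begin{equation}\label{displacement}
2\mean(u)\ge-\log t-\sum_{h\in Y}\|\alpha_hu-u\|_2\qquad\text{for all }u\in C.
\end{equation}

For $r>0$ let $w_r$ be the point of $C$ nearest to the constant function $-r$. Then $\alpha_hw_r$ is the point of $C$ nearest to $\alpha_h(-r)=-r+c_h$. The nearest point map does not increase distances, so $\|\alpha_hw_r-w_r\|_2\le\|c_h\|_2$. By \eqref{displacement}, $\mean(w_r)\ge-k$ for a constant $k$ independent of $r$. For any $u\in C$, expanding $\|u+r\|_2^2\ge\|w_r+r\|_2^2$ now gives
\[
\|u\|_2^2+2r\,\mean(u)\ge-2rk.
\]
Letting $r\to\infty$, we obtain $\mean(u)\ge-k$.
\end{proof}

\begin{lem}\label{karcher}
For every $P\in X$ and every finite subgroup $\Phi$ of $\Gamma$ there is a $\Phi$-invariant $Q\in X$ with $\beta(Q)\le\beta(P)$.
\end{lem}

\begin{proof}
We use the Karcher mean $\Lambda(B_1,\dots,B_n)$ of positive invertible operators on a Hilbert space \cite{ll}. It is positive and invertible, is symmetric in its arguments, and satisfies
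\begin{gather*}
\Lambda\bigl((x^*B_ix)_i\bigr)=x^*\Lambda\bigl((B_i)_i\bigr)x,\qquad
\Lambda\bigl((B_i\inv)_i\bigr)=\Lambda\bigl((B_i)_i\bigr)\inv,\\
\Lambda\bigl((t_iB_i)_i\bigr)=\Bigl(\prod t_i\Bigr)^{1/n}\Lambda\bigl((B_i)_i\bigr),\qquad
\Lambda\bigl((B_i)_i\bigr)\le\frac1n\sum B_i
\end{gather*}
for invertible $x$ and $t_i>0$.

On $(M,P)$ let $B_h$ be the positive operator with $\la B_hw,w\ra_P=\|hw\|_P^2$, and let $B=\Lambda((B_h)_{h\in\Phi})$. Since $Ph\in X$, we have $J_PB_hJ_P=B_h\inv$. Hence $J_PBJ_P=B\inv$, and $Q=\la B\,\cdot,\cdot\ra_P$ belongs to $X$. It is $\Phi$-invariant by symmetry and the first property. The last two properties, with $t_h=\|hw\|_P^{-2}$, give $\|w\|_Q\le\prod_h\|hw\|_P^{1/|\Phi|}$. Thus
\[
\beta(Q)\le\beta(P)+\frac1{|\Phi|}\sum_{h\in\Phi}\mean(c_h).
\]
Finally, $h\mapsto\mean(c_h)$ is a homomorphism $\Gamma\to\R$, so it vanishes on $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{krein}]
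For $P\in X$ put $\hat v_g=v_g/\|v_g\|_P$ and
\[
\psi_P(h)=\mean_g\,\bigl\la(1-J_P)\hat v_{hg},\hat v_g\bigr\ra_P
=\mean_g\,\frac{\la v_{hg},v_g\ra_P-[v_{hg},v_g]}{\|v_{hg}\|_P\|v_g\|_P},
\]
where $\mean_g$ is the mean in the variable $g$. By invariance of the mean,
\[
\psi_P(k\inv h)=\mean_g\,\bigl\la(1-J_P)\hat v_{k\inv g},\hat v_{h\inv g}\bigr\ra_P.
\]
Since $1-J_P\ge0$, the function $\psi_P$ is positive definite. Since $[v_g,v_g]\le0$, we have $\psi_P(1)\ge1$.

Let $Q$ and $R$ be as in \eqref{convex}. As $R$ preserves the form, $\psi_Q$ is given by the first formula for $\psi_P$ with $Rv_g/\|Rv_g\|_P$ in place of $\hat v_g$. So \eqref{convex} yields
\[
|\psi_P(h)-\psi_Q(h)|^2\le32\bigl(\beta(P)+\beta(Q)-2\inf\beta\bigr).
\]
The infimum is finite by Lemma~\ref{below}. Therefore $\psi_P$ converges uniformly, as $\beta(P)\to\inf\beta$, to a positive definite function $\psi$ with $\psi(1)\ge1$. Let $\rho$ be the associated unitary representation, with cyclic vector $\zeta$, and extend $\psi$ linearly to $\C\Gamma$.

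Let $e\in\C\Phi$ be as in (1). By Lemma~\ref{karcher} we may compute $\psi$ using only $\Phi$-invariant $P$. For these, $\hat v_{hg}=h\hat v_g$ for $h\in\Phi$, and $e$ is an orthogonal projection commuting with $J_P$. The form is nonnegative on $eM$, so $(1-J_P)e=0$. Hence $\psi_P(e)=0$, and so $\psi(e)=0$. The conjugates of $e$ satisfy the same hypothesis, so $\|\rho(e)\rho(g)\zeta\|^2=\psi(g\inv eg)=0$ for all $g$. This proves (1).

If $c\in\Gamma$ acts on $M$ as the scalar $z$, then $|z|=1$ and $\psi(gcg')=z\psi(gg')$ for all $g,g'$. This proves (2).
\end{proof}

\section{$C^*$-completions}\label{sec:completion}

\begin{thm}\label{main}
Suppose that $H\subseteq N\ideal G$, where $N$ is amenable and has an open normal locally elliptic subgroup. If $p$ is algebraically full, then $C^*(\HH)$ exists and equals $pAp$.
\end{thm}

In particular, this applies to every finite subgroup of a discrete amenable group. We deduce it from a local statement which does not mention fullness.

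\begin{thm}\label{local}
Let $L$ be an amenable open subgroup of $G$, let $E\ideal L$ be open and locally elliptic, and let $q$ be a projection in $D(E)\cap I_L$. Then $\pi(f^*qf)\ge0$ for every representation $\pi$ of $\HH$ and every $f\in C_c(G)p$.
\end{thm}

\begin{rem}
Both sufficient conditions for $C^*(\HH)=pAp$ in \cite{klq} are instances of the case in which $L=E$ is compact. Let $f=\sum_ic_ix_ip$. For a directed pair, take for $L$ a conjugate $yHy\inv$ contained in every $x_iHx_i\inv$, and take $q=ypy\inv$. If $H\ideal N\ideal G$, as in \cite[Theorem~5.13]{klq}, take $L=\prod_ix_iHx_i\inv$ and $q=\sup_ix_ipx_i\inv$. In both cases $qf=f$, so \eqref{criterion} holds.
\end{rem}

To prepare for the proof, let $\pi$ act on the Hilbert space $\KK$. The smooth $G$-module $V=D(G)p\otimes_\HH\KK$ carries the usual invariant hermitian form
\[
[f\otimes\xi,f'\otimes\xi']=\la\pi(f'^*f)\xi,\xi'\ra,
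\]
and $pV=\KK$. We must show that this form is nonnegative on $qV$.

Since $q\in I_G$, we can write $q=\sum_{i=1}^ka_ib_i$ with $a_i\in qD(G)p$ and $b_i\in pD(G)q$. The map $v\mapsto(b_iv)_i$ identifies $qV$ with the range of the bounded idempotent $(\pi(b_ia_j))_{ij}$ on $\KK^k$. This makes $qV$ a Hilbert space, with $\|v\|^2=\sum_i\|b_iv\|^2$. In these coordinates the form has matrix $(\pi(a_i^*a_j))_{ij}$, and for $y\in D(G)$ the maps
\[
qyq\colon qV\to qV\qquad\text{and}\qquad qyp\colon\KK\to qV
\]
have matrices $(\pi(b_iya_j))_{ij}$ and $(\pi(b_iyp))_i$. So the form and these maps are bounded.

\begin{proof}[Proof of Theorem~\ref{local}]
The relation $q\in I_L$ involves only finitely many compactly supported functions. We may therefore replace $L$ by a compactly generated open subgroup, and $E$ by its intersection with that subgroup. Now $E=\bigcup E_n$ as in Section~\ref{sec:prelim}, and we may assume $\supp q\subseteq E_1$.

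Suppose that $qV$ contains a vector $v$ with $[v,v]<0$. A decomposition of a projection into orthogonal projections decomposes its range orthogonally for the form. So we can choose inductively a chain $(e_n)$ with $e_1\le q$, and vectors $v_n\in e_nV$ with $\|v_n\|=1$ and $[v_n,v_n]<0$. Replace $\pi$ by its Hilbert space ultrapower along a free ultrafilter on $\N$. By the matrix formulas above, this replaces $qV$, with its form and operators, by the corresponding ultrapower. The sequence $(v_n)$ then defines $v_0\in qV$ with
\[
\|v_0\|=1,\qquad[v_0,v_0]\le0,\qquad e_nv_0=v_0\quad\text{for all }n.
\]

Form $S$, $L_S$, $\Gamma$ and $M$ as in Section~\ref{sec:prelim}. The group $\Gamma$ is amenable, because $L/E$ is. By \eqref{eval}, $M$ is a closed subspace of $qV$, and it inherits a norm and a bounded form $[m,m']=[mv_0,m'v_0]$. Uniqueness of invariant forms on $S$ gives $[ms,m's']=\la s,s'\ra[m,m']$, so $\Gamma$ preserves the form on $M$. It acts by bounded operators: if $u\inv v_0=yv_0$ with $y\in D(E)$, then $(g,u)$ acts on $M\subseteq qV$ as $qgyq$.

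Call a projection $e$ in the group algebra of a finite subgroup of $\Gamma$ \emph{good} if there is $c>0$ with $[m,m]\ge c\|m\|^2$ for all $m\in eM$.

\smallskip
\emph{Claim: for every nonzero genuine representation $M'$ of $\Gamma$ there is a good $e$ with $eM'\ne0$.}
\smallskip

The projection $q\in I_L$ fixes $v_0\otimes M'$, so it acts nontrivially on $\ind_{L_S}^L(S\otimes M')$. Hence this module has a nonzero vector fixed by some $H'=xHx\inv\subseteq L$. Consider a nonzero component of that vector. After conjugating $H'$ by an element of $L$, we get $(S\otimes M')^F\ne0$, where $F=H'\cap L_S$. Let $\T\Phi$ be the inverse image of $EF/E$ in $\Gamma$, with $\Phi$ finite. Choose an irreducible $\Phi$-submodule $\sigma$ of $M'$ with $(S\otimes\sigma)^F\ne0$, and let $e\in\C\Phi$ be its central projection. Then $eM'\ne0$, and we show that $e$ is good.

The stabilizer of $S$ in $EH'$ is $EF$, so by Clifford's theorem
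\[
W=\ind_{EF}^{EH'}(S\otimes\sigma)
\]
is simple. It has nonzero $H'$-fixed vectors, so it is generated by $p'W$, where $p'=xpx\inv$. The group $EH'$ is locally elliptic and $\sigma$ is finite-dimensional. Hence there is a compact open subgroup $K$, with $H'\subseteq K\subseteq EH'$, such that $v_0\otimes\sigma\subseteq D(K)p'W$. The ideal of $D(K)$ generated by $p'$ is a finite direct sum of matrix algebras. Its unit has the form $\sum_jy_jp'y_j^*$, and it fixes $v_0\otimes\sigma$.

Every $\Phi$-map $\sigma\to M$ induces an $EH'$-map $W\to V$, and the images of these $\Phi$-maps span $eM$. So for $m\in eM$ the vector $v=mv_0$ satisfies $v=\sum_jy_jp'y_j^*v$. Putting $\xi_j=px\inv y_j^*v\in\KK$, we obtain
\[
[v,v]=\sum_j\|\xi_j\|^2\qquad\text{and}\qquad v=\sum_j(qy_jxp)\xi_j.
\]
The maps $qy_jxp$ are bounded, so $e$ is good. This proves the claim.

By the claim, the good projections generate the quotient of $\C\Gamma$ in which each $z\in\T$ is identified with the scalar $z$, as a two-sided ideal. Thus $1=\sum_ic_ie'_id_i$ on $M$, for finitely many good projections $e'_i$ and elements $c_i,d_i\in\C\Gamma$. For suitable constants $k_1,k_2$ and all $m\in M$,
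\[
\|m\|^2\le k_1\sum_i\|e'_id_im\|^2\le k_2\sum_i[e'_id_im,e'_id_im].
\]
So \eqref{stable} holds with $T=k_2\sum_id_i^*e'_id_i$. Also $M$ contains the nonzero vector $v_0$, and $[v_0,v_0]\le0$. Theorem~\ref{krein} now provides a nonzero genuine representation of $\Gamma$ which annihilates every good projection. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E\ideal N$ be open and locally elliptic. Any $f\in C_c(G)p$ is left invariant under some compact open subgroup of $E$. Let $q$ be the normalized characteristic function of that subgroup. Then $qf=f$, and $q\in I_N$ by Lemma~\ref{normal}. Theorem~\ref{local} gives \eqref{criterion}.
\end{proof}

For subgroups of order two, no further argument is needed to pass to ordinary fullness.

\begin{cor}\label{involution}
Let $G$ be discrete and let $H=\{1,s\}$ have order two. Then $p$ is full if and only if some product of an odd number of conjugates of $s$ equals $1$. If this holds and the normal closure $N$ of $s$ is amenable, then $C^*(\HH)=pAp$.
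\end{cor}

\begin{proof}
In a representation without nonzero $H$-fixed vectors, every conjugate of $s$ acts as $-1$. So an odd relation makes $p$ algebraically full, and Theorem~\ref{main} applies when $N$ is amenable. If there is no odd relation, then $N$ has a character with value $-1$ on all conjugates of $s$, and $p$ is not full by Lemma~\ref{normal}.
\end{proof}

\section{Fullness}\label{sec:full}

Call a discrete group \emph{generalized solvable} if it has a finite series of normal subgroups in which each factor is abelian or locally finite. Virtually solvable groups are examples.

\begin{thm}\label{solvable}
Suppose that $H\subseteq N\ideal G$, and that $N$ has an open normal locally elliptic subgroup $E$ with $N/E$ generalized solvable. The following are equivalent:
\begin{enumerate}
\item $p$ is full in $A$;
\item $p$ is algebraically full;
\item $C^*(\HH)=pAp$, and taking $H$-fixed vectors is an equivalence between the continuous unitary representations of $G$ and the representations of $\HH$.
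\end{enumerate}
\end{thm}

The main task is to turn a linear representation without fixed vectors into a unitary one. The following notion is suited to an induction.

\begin{defn}
Let $V$ be a smooth representation of $L$. A smooth or unitary representation $U$ of $L$ is \emph{subordinate} to $V$ if, for every compact open subgroup, each irreducible representation occurring in $U$ also occurs in $V$. A \emph{shadow} of $V$ is a nonzero continuous unitary representation, subordinate to $V$, in which any element of $L$ acting on $V$ as a scalar $z$ acts as $z/|z|$.
\end{defn}

By Mackey's restriction formula, subordination is preserved under induction from open subgroups.

\begin{lem}\label{elliptic}
Let $E\ideal L$ be open, $\sigma$-compact and locally elliptic. Let $V$ be a smooth representation of $L$, and let $q\in D(E)$ be a projection with $qV\ne0$. Let $C$ be the group of elements of $L$ which act on $V$ as scalars. Then there is a nonzero representation $M$ of a discrete group $\Gamma$ such that:
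\begin{enumerate}
\item the image of $\Gamma$ in $\mathrm{PGL}(M)$ is a subquotient of $L/CE$;
\item if $M$ has a shadow, then $V$ has a shadow which does not annihilate $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a chain $(e_n)$ with $e_1\le q$, and nonzero vectors $v_n\in e_nV$. Let $v_0$ be the class of $(v_n)$ in $\prod_\N V/\bigoplus_\N V$. It is nonzero and fixed by every $e_n$. It generates a smooth $L$-module $V'$, which is subordinate to $V$ and on which $C$ acts by the same scalars. Form $S$, $\Gamma$ and $M$ from $V'$ and $v_0$. If $c\in C$ acts as $z$, then $(c,1)$ defines an element of $\Gamma$ acting on $M$ as $z$. This gives (1).

Let $U$ be a shadow of $M$. It is genuine, so $L_S$ acts unitarily on the Hilbert space completion of $S\otimes U$. Let $F\subseteq L_S$ be a compact open subgroup, and let $\T\Phi$ be the inverse image of $EF/E$. Then $U$ is a direct sum of irreducible $\T\Phi$-modules which occur in $M$. It follows that the completion of $S\otimes U$ is subordinate to $S\otimes M$. By \eqref{embed}, the unitary representation of $L$ induced from it is subordinate to $V$. The projection $q$ fixes $v_0\otimes U$. If $c\in C$ acts on $V$ as $z$, then all conjugates of $c$ act on $S\otimes U$ as $z/|z|$, so $c$ acts as $z/|z|$ in the induced representation.
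\end{proof}

The next proof combines the countable dimension trick of Amitsur and Dixmier with an argument in the spirit of Zalesskii's intersection theorem for group rings of solvable groups (see \cite{pas}).

\begin{prop}\label{shadow}
Let $V\ne0$ be a representation of a discrete group $L$ whose image in $\mathrm{PGL}(V)$ is countable and generalized solvable. Then $V$ has a shadow.
\end{prop}

\begin{proof}
Replacing $L$ by the group generated by its image and the scalars, we may assume $\C^\times\subseteq L\subseteq\GL(V)$. Fix a series for $L/\C^\times$. Give each locally finite factor weight $1$ and each remaining factor weight $2$, and induct on the total weight. If $L=\C^\times$, then $z\mapsto z/|z|$ is a shadow. Otherwise let $B/\C^\times$ be the bottom term of the series.

Suppose first that $B/\C^\times$ is locally finite. Every finite subset of $B$ lies in a group $\C^\times\Phi$ with $\Phi$ finite. So the torsion elements of $B$ form a countable locally finite normal subgroup $E$ of $L$, and $B=\C^\times E$. Lemma~\ref{elliptic}, with $q=1$, and the inductive hypothesis give a shadow.

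Suppose now that $B/\C^\times$ is abelian. Let $R$ be the linear span of $L$ in $\End V$. It has countable dimension.

\smallskip
\emph{Step 1: we may assume that the center $Z$ of $B$ is $\C^\times$.}
Let $z_1,z_2,\dots$ generate $Z$ modulo scalars. We choose $\lambda_1,\lambda_2,\dots\in\C$ so that each left ideal $R_k=\sum_{j\le k}R(z_j-\lambda_j)$ is proper. Given $R_k$, right multiplication by $z_{k+1}$ is an endomorphism $\theta$ of the nonzero cyclic module $W=R/R_k$. We need $\lambda$ such that $\theta-\lambda$ is not surjective.

Suppose there is none. Then no nonzero polynomial in $\theta$ annihilates $W$, so none annihilates its generator. The quotient of $W$ by its $\C[\theta]$-torsion is therefore nonzero, torsion-free and divisible. It is thus a nonzero vector space over the field of rational functions, which is impossible in countable dimension.

Hence the $R$-module $V'=R/\bigcup_kR_k$ has a nonzero eigenspace $V'_\chi$ for some character $\chi$ of $Z$. Let $L_\chi$ be the stabilizer of $\chi$; it contains $B$. The module $\ind_{L_\chi}^LV'_\chi$ embeds in $V'$, and $V'$ is subordinate to $V$ because it is an $R$-module. So a shadow of $V'_\chi$ induces to a shadow of $V$. Replace $V$ by $V'_\chi$, and replace $L$ by the image of $L_\chi$, with the inherited series. Commutators in $B$ are scalars, so the center of the image of $B$ is the image of $Z$, which is $\C^\times$.

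\smallskip
\emph{Step 2: reduction of the weight.}
Consider the normal subgroup
\[
\Delta=\{\,g\in L\mid g\text{ centralizes a subgroup of finite index in }B\,\}.
\]
If $b\in\Delta\cap B$, then the character $b'\mapsto bb'b\inv b'^{-1}$ of $B$ has finite order, so some power of $b$ is a scalar. Thus $(\Delta\cap B)/\C^\times$ is locally finite, and $V|_\Delta$ has a shadow by induction. This induces to a shadow of $V$, provided that $\ind_\Delta^LV$ is subordinate to $V$. It remains to prove this.

Let $R_B$ be the span of $B$. Representatives of $B/\C^\times$ are invertible, and they are eigenvectors for conjugation by $B$ with distinct characters. So they form a basis of $R_B$, and $R_B$ is a simple algebra. Let $F$ be a finite subgroup of $L$. For $h\in F$, the subspace $R_Bh$ of $R$ is then a simple $R_B$-bimodule.

Suppose that $R_Bh\cong R_B$. Then some nonzero $d\in R_B$ satisfies $bd=d\,hbh\inv$ for all $b\in B$. The support of $d$ in $B/\C^\times$ is finite and invariant under all the elements $hbh\inv b\inv$. So these elements are scalars for $b$ in a subgroup of finite index. On that subgroup they define a character of finite order, because $h$ has finite order. Hence $h\in\Delta$.

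It follows that $R_Bh\cong R_Bk$ implies $hk\inv\in\Delta$, for $h,k\in F$. By independence of isotypic components, a relation $\sum_{h\in F}t_hh=0$ in $R$ therefore holds separately on each coset of $F\cap\Delta$. Thus the annihilator of $V$ in $\C F$ is generated by its intersection with $\C\Delta$. Since $\Delta$ is normal, an element of $\C\Delta$ which annihilates $V$ also annihilates $\ind_\Delta^LV$. So every irreducible representation of $F$ absent from $V$ is absent from $\ind_\Delta^LV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{solvable}]
Assume (1). Let $q$ be the normalized characteristic function of a compact open subgroup of $E$. By Lemma~\ref{normal} there is $y\in I_N$ with $\|q-y\|<1$. Choose a compactly generated open subgroup $L$ of $N$ with $q\in D(L)$ and $y\in I_L$. The same inequality holds in $C^*(L)\subseteq C^*(N)$.

Suppose that $q\notin I_L$, and put $V=D(L)/I_L$. Then $qV\ne0$, and $V$ has no nonzero vector fixed by a conjugate of $H$ contained in $L$. Apply Lemma~\ref{elliptic} to $E\cap L\ideal L$, and then Proposition~\ref{shadow}. We obtain a shadow of $V$ which does not annihilate $q$. It does annihilate $y$, contradicting $\|q-y\|<1$. So all these projections $q$ lie in $I_G$. They are local units for $D(G)$, and (2) follows.

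Since $N$ is amenable, (2) implies (3) by Theorem~\ref{main} and the Morita equivalence of $A$ with its full corner $pAp$. If (3) holds, no nonzero representation of $A$ annihilates $p$, which is (1).
\end{proof}

Here is a formulation in terms of uncompleted pairs. It covers the setting of the rational ``$ax+b$''-group and its analogues over number fields.

\begin{cor}\label{discrete}
Let $(G,H)$ be the Schlichting completion of a Hecke pair $(G_0,H_0)$, and let $H_0\subseteq N_0\ideal G_0$ with $N_0$ virtually solvable. Suppose that either
\begin{enumerate}
\item some subgroup of finite index in $H_0$ is subnormal in $N_0$, as happens when $H_0$ is finite, or
\item $N_0$ embeds in $\GL(n,\Q)$ for some $n$.
\end{enumerate}
If $p$ is full, then $C^*(\HH)=pAp$.
\end{cor}

\begin{proof}
Let $N$ be the closure of the image of $N_0$. It is virtually solvable, so by Theorem~\ref{solvable} it suffices to show that its locally elliptic radical $E$ is open. In case (1), taking closures gives a compact open subnormal subgroup of $N$, and this lies in $E$.

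In case (2) we show that $N/E$ is discrete. This group has no nontrivial compact subnormal subgroup, so its closed nilpotent normal subgroups are discrete and torsion-free. By the Lie--Kolchin theorem, $N_0$ has a normal subgroup of finite index with unipotent commutator subgroup. Let $N_1$ and $U$ be the closures of the images of these two groups in $N/E$. Then $U$ is discrete and torsion-free. It is a quotient of a unipotent subgroup of $\GL(n,\Q)$, so it is nilpotent of finite rank. Thus $U$ has a finitely generated subgroup containing a power of each of its elements. Roots in $U$ are unique, so the centralizer of $U$ in $N_1$ is the centralizer of a finite subset of $U$, and is therefore open. This centralizer is normal in $N/E$, and it is nilpotent because $N_1/U$ is abelian. Hence it is discrete, and so is $N/E$.
\end{proof}

\section{Nonamenable groups}\label{sec:nonamenable}

Without a hypothesis on the group, the answer to \cite[Questions~5.16(iv)]{klq} is negative.

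\begin{thm}\label{counter}
Every nontrivial finite group $H$ embeds in a finitely presented discrete group $G$ in such a way that $p$ is algebraically full, but $\HH$ has no enveloping $C^*$-algebra.
\end{thm}

\begin{proof}
Let $B$ be the additive group of functions $H\to\mathbb F_2$, and put $\Sigma=B\rtimes\GL(B)$. Translation embeds $H$ in $\GL(B)$, and we identify $H$ with the diagonal subgroup of $\Sigma\times H$. Let $\Sigma$ act on $\C^m$ by two copies of its regular representation. Let the factor $H$ act on $\C^n$ by two copies of the orthogonal complement of the constants in $\ell^2(H)$. Give $V=\C^m\oplus\C^n$ the standard form which is positive on $\C^m$ and negative on $\C^n$. We obtain an embedding of $\Sigma\times H$ in $G_0=\mathrm{SU}(m,n)$, which we regard as a discrete group. The space $V^H$ is nonzero and lies in $\C^m$, so the form is positive definite on it.

We claim that every nonzero linear representation $U$ of $G_0$ has a nonzero $H$-fixed vector. All proper normal subgroups of the abstract group $G_0$ are central. So if $B$ acts trivially on $U$, then so does $G_0$. Otherwise every nontrivial character of $B$ occurs in $U$, since $\GL(B)$ permutes these characters transitively. In particular, there is an eigenvector $\eta$ for the character $b\mapsto(-1)^{b(1)}$. This character has trivial stabilizer in $H$, so $\sum_{h\in H}h\eta\ne0$. This proves the claim.

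Consequently there is an identity $1=\sum_jc_jx_jpy_j$ in $\C G_0$, with $c_j\in\C$ and $x_j,y_j\in G_0$. Let $G_1$ be the group generated by $H$ and symbols $x_j,y_j$, subject to the relations of $H$ and to all relations $x_jhy_j=x_kh'y_k$ and $x_jhy_j=1$ that hold in $G_0$. Then $G_1$ is finitely presented, it maps to $G_0$, it contains $H$, and the same identity holds in $\C G_1$. So $p$ is algebraically full for the free product $G=G_1*\la t\ra$ of $G_1$ with $\Z$.

Choose $\xi\in V^H$ and $\eta\in\C^n$ with $[\xi,\xi]=1$ and $[\eta,\eta]=-1$. For $\lambda\in\R$, extend $G_1\to G_0$ to $G$ by sending $t$ to the hyperbolic rotation with parameter $\lambda$ in the plane spanned by $\xi$ and $\eta$. Then $\HH$ acts on the Hilbert space $V^H$ by a $*$-representation $\pi_\lambda$, and
\[
\la\pi_\lambda(ptp)\xi,\xi\ra=\cosh\lambda.
\]
Hence $\HH$ has no largest $C^*$-seminorm.
\end{proof}

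Fullness forces the conjugates of $H$ to have trivial intersection, so these pairs are their own Schlichting completions. Two cases are left undecided by Theorems~\ref{main}, \ref{solvable} and~\ref{counter}.

\begin{qs}\
\begin{enumerate}
\item Does fullness imply algebraic fullness for every finite subgroup of a discrete amenable group?
\item Does Theorem~\ref{main} hold for amenable $N$ whose locally elliptic radical is not open?
\end{enumerate}
\end{qs}

\section{Examples}\label{sec:ex}

In these examples $H$ is finite and nontrivial, so none of the pairs is directed.

\begin{ex}
Let $G=\la s,r\mid s^2=r^3=(sr)^7=1\ra$ and $H=\la s\ra$. Since $r^{21}=1$, the relation $(sr)^{21}=1$ expresses $1$ as a product of $21$ conjugates of $s$. So $p$ is full. By Corollary~\ref{involution}, $C^*(\HH)=pAp$ holds for the image of $H$ in every nontrivial amenable quotient of $G$. For instance, one may divide by any term of the derived series of a torsion-free normal subgroup of finite index.

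For $G$ itself the equality fails. This group acts on the hyperboloid model of the hyperbolic plane, with $s$ the half-turn about a point $o$. The $H$-fixed vectors in $\C^3$ are the multiples of $o$. So $pgp\mapsto\cosh d(o,go)$ is a self-adjoint character of $\HH$, whereas $\|pgp\|\le1$ in $A$.
\end{ex}

\begin{ex}\label{weyl}
We give a virtually abelian pair with $C^*(\HH)=pAp$ for which some $f^*f$, with $f\in C_c(G)p$, is not a sum of hermitian squares in $\HH$. Let $\Lambda$ be generated by $a,b,s$ and a central element $z$, with
\[
z^8=s^2=1,\qquad ba=zab,\qquad sas=a\inv,\qquad sbs=b\inv.
\]
The elements $a^8$ and $b^8$ generate an abelian subgroup of finite index. Put $w=z^4=b^2a^2b^{-2}a^{-2}$. Let $G=\Lambda^3\rtimes\Z_3$, where $\Z_3$ permutes the coordinates cyclically, and let $H$ be generated by the involution $h=(s,s,w)$.

The products of an even number of conjugates of $h$ form a normal subgroup. It contains $(a^2,1,1)$, because $a^2=(asa\inv)s$, and likewise $(b^2,1,1)$. Hence it contains $(w,1,1)$ and $(w,w,w)$. But $(w,w,w)$ is also the product of the three cyclic shifts of $h$. By Corollary~\ref{involution}, $p$ is full and $C^*(\HH)=pAp$.

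Now we use the positive unbounded Weyl pair familiar from \cite{fad}. Let $\mathcal E\subseteq L^2(\R)$ be spanned by the functions $\exp(-x^2+cx)$ with $c\in\C$, and define
\[
(\mathsf a\eta)(x)=e^x\eta(x),\qquad(\mathsf b\eta)(x)=\eta(x+i\pi/4).
\]
These are symmetric bijections of $\mathcal E$, the second by a shift of contour, and $\mathsf{ba}=e^{i\pi/4}\mathsf{ab}$. Let $\Lambda$ act on $W=\mathcal E\oplus\mathcal E$ by
\[
a\mapsto\mathsf a\oplus\mathsf a\inv,\qquad b\mapsto\mathsf b\oplus\mathsf b\inv,\qquad z\mapsto e^{i\pi/4},
\]
with $s$ exchanging the summands. The form
\[
[(\eta,\zeta),(\eta',\zeta')]=\la\eta,\zeta'\ra+\la\zeta,\eta'\ra
\]
is invariant. It is positive definite on the space $W^s$ of $s$-fixed vectors, and $w$ acts as $-1$. So $G$ preserves the sum form on $V=W^3$, and this form is positive definite on $V^H=W^s\oplus W^s\oplus0$.

Identify $\Lambda$ with the first factor of $\Lambda^3$, and $W$ with the first summand of $V$. Take $f=(a-a\inv)p$ and $\xi=(\eta,\eta)$ with $\eta\ne0$. Then
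\[
[f\xi,f\xi]=-2\|(\mathsf a-\mathsf a\inv)\eta\|^2<0.
\]
An identity $f^*f=\sum_ig_i^*g_i$ with $g_i\in\HH$ would give $[f\xi,f\xi]=\sum_i[g_i\xi,g_i\xi]\ge0$. So the inner product on $C_c(G)p$ is not positive in the sense of \cite[Definition~5.4]{klq}. Moreover, $p(a+a\inv)p$ acts on the first summand of $V^H$ as multiplication by $2\cosh x$, which is unbounded. Thus the boundedness assumptions in Theorems~\ref{krein} and~\ref{local} cannot be omitted.
\end{ex}

\begin{ex}
In general, fullness is weaker than algebraic fullness. Let $\omega=e^{2\pi i/3}$, let $G=\mathrm{SL}(2,\Q(\omega))$, and let $H$ be generated by $r=\operatorname{diag}(\omega,\omega^2)$. There is no nonzero $H$-fixed vector in $\C^2$, so $p$ is not algebraically full.

On the other hand, $H$ acts freely on the nontrivial characters of the upper unipotent subgroup $U$. If a unitary representation is nontrivial on $U$, then some Borel subset of $\widehat U$ with disjoint $H$-translates has a nonzero spectral subspace. For $\xi\ne0$ in that subspace, $\xi+r\xi+r^2\xi$ is a nonzero $H$-fixed vector. If the representation is trivial on $U$, then it is trivial on $G$. So $p$ is full.
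\end{ex}

\end{document}
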